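\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\S{\mathbb S}
\def\f{\varphi}
\def\rmH{{\rm H}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Extremals for Hardy--Sobolev inequalities with mixed weights:\\ the non-Hilbertian case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
We consider dilation-invariant Hardy--Sobolev inequalities on $\R^d$ whose weights are products of powers of the distances to a point and to a subspace. For $p=2$, Cora, Musina and Nazarov showed that in the subcritical bottom case the sign of the radial exponent decides whether extremals exist. We prove this for every $p\ge 3/2$, with no further restriction on the parameters, and show that it is false for every $p<4/3$. The main tool is a P\'olya--Szeg\H{o} type inequality with a drift, which holds if and only if $p\ge3/2$. It also yields an existence threshold at the critical exponent.}

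\section{Introduction}

Let $d>k\ge1$ and write $z=(x,y)\in\R^{d-k}\times\R^k$. We fix $1<p<q<\infty$ and put
$$
\rmH_t=\frac{d-p+t}{p},\qquad p^*=\frac{dp}{d-p}\ \text{ if $p<d$},\qquad p^*=\infty\ \text{ otherwise}.
$$
Under the assumptions
\begin{equation}\label{eq:assu}
k+a>0,\qquad b<p\rmH_a,\qquad q\rmH_{a-b+\gamma}>d-k,\qquad q\le p^*,\qquad \gamma\ge b,
\end{equation}
we study the best constant
$$
S_{a,b,\gamma}(q)=\inf_{u\in\mathcal D^{1,p}(\R^d;|y|^a|z|^{-b}dz)}
\frac{\displaystyle\int_{\R^d}|y|^a|z|^{-b}|\nabla u|^p\,dz}
{\Big(\displaystyle\int_{\R^d}|y|^{-d+q\rmH_{a-b+\gamma}}|z|^{-\gamma\frac qp}|u|^q\,dz\Big)^{\frac pq}}.
$$
The space is the completion of $\mathcal C^\infty_c(\R^d)$ in the norm defined by the numerator. Its elements satisfy the Hardy inequality
\begin{equation}\label{eq:Hardy}
\rmH_{a-b}^p\int_{\R^d}|y|^a|z|^{-b-p}|u|^p\,dz\le\int_{\R^d}|y|^a|z|^{-b}|\nabla u|^p\,dz,
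\end{equation}
see \cite[(1.3)]{CMN}. Two special cases are the Maz'ya constant $M_a(q)=S_{a,0,0}(q)$ of \cite{Ma} and, for $p<d$, the Sobolev constant $S=M_0(p^*)$.

The general problem was introduced by Cora, Musina and Nazarov \cite{CMN}, who proved that $S_{a,b,\gamma}(q)>0$ under (\ref{eq:assu}). We shall use the following facts.

\medskip
\noindent$-$ {\it The case $\gamma>b$.} If $q<p^*$, then $S_{a,b,\gamma}(q)$ is achieved. One has $S_{a,b,\gamma}(p^*)\le S$, and the infimum is achieved if this inequality is strict \cite[Theorems 1.1, 1.2]{CMN}.

\medskip
\noindent$-$ {\it The bottom case $\gamma=b$.} One has $S_{a,b,b}(q)\le M_a(q)$, and the infimum is achieved if this inequality is strict \cite[Theorem 1.3]{CMN}.

\medskip
\noindent$-$ {\it Cylindrical weights.} The constant $M_a(q)$ is achieved if $q<p^*$, and also if $q=p^*$ and $a\le0$; see \cite{GM}, \cite[Proposition B.1]{CMN}, and \cite{Au,Ta} for the Sobolev case.

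\medskip
The main question is therefore when the strict inequalities hold. In the subcritical bottom case with $p=2$ it is answered in \cite[Theorem 1.4]{CMN}: for $b>0$ the inequality is strict, while for $b<0$ equality holds and there is no extremal. The proof uses a change of the unknown that turns the weight $|z|^{-b}$ into a potential, which is possible only for $p=2$. For $p\neq2$, strict inequality in the subcritical bottom case is obtained in \cite[Theorems 4.4, 4.5]{CMN} when $b$ is close to $p\rmH_a$, and when $a=0$ and $b>0$ is small. The sign of $M_a(q)-S_{a,b,b}(q)$ for $b<0$ is not determined there.

The substitution $z\mapsto|z|^{\kappa-1}z$ of Horiuchi \cite{Ho}, see also \cite{HK,CM}, is available for all $p$. However, it compares different values of $b$ only up to a power of $\kappa$. Our first result is a comparison with no such loss.

\begin{Theorem}\label{T:mono}
Let $p\ge\frac32$, $h\ge0$, and assume $k+a>0$, $q\rmH_{a+h}>d-k$, $q\le p^*$. The function
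$$b\mapsto S_{a,b,b+h}(q),\qquad b\in(-\infty,p\rmH_a),$$
is continuous, nonincreasing, and tends to $0$ as $b\nearrow p\rmH_a$. If $S_{a,b,b+h}(q)$ is achieved, then
$$S_{a,b',b'+h}(q)<S_{a,b,b+h}(q)\qquad\text{for every $b'\in(b,p\rmH_a)$.}$$
\end{Theorem}

In logarithmic coordinates the exponent $b$ appears only as a constant drift in the axial direction of a cylinder. We decrease the drift and, at the same rate, apply Brock's continuous Steiner symmetrization \cite{B1,B2} along the axis. Neither operation alone need decrease the energy, but for $p\ge\frac32$ their combination does.

As a consequence, \cite[Theorems 1.4, 5.1]{CMN} extend from $p=2$ to all $p\ge\frac32$.

\begin{Theorem}[Bottom case]\label{T:bottom}
Let $p\ge\frac32$, $k+a>0$, $q\rmH_a>d-k$ and $q\le p^*$. There is $b_*\in[0,p\rmH_a)$ with the following properties.
\begin{itemize}
\item[$i)$] If $b<b_*$, then $S_{a,b,b}(q)=M_a(q)$ and $S_{a,b,b}(q)$ is not achieved;
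\item[$ii)$] If $b_*<b<p\rmH_a$, then $S_{a,b,b}(q)<M_a(q)$ and $S_{a,b,b}(q)$ is achieved;
\item[$iii)$] The function $b\mapsto S_{a,b,b}(q)$ is continuous and strictly decreasing on $[b_*,p\rmH_a)$;
\item[$iv)$] $b_*=0$ whenever $M_a(q)$ is achieved. In particular, if $q<p^*$ or $a\le0$, then $S_{a,b,b}(q)$ is achieved if and only if $b\ge0$.
\end{itemize}
\end{Theorem}

Theorem \ref{T:mono} also applies above the bottom case.

\begin{Theorem}\label{T:above}
Under the assumptions of Theorem \ref{T:mono}, let $h>0$.
\begin{itemize}
\item[$i)$] If $q<p^*$, then $b\mapsto S_{a,b,b+h}(q)$ is strictly decreasing on $(-\infty,p\rmH_a)$;
\item[$ii)$] If $q=p^*$, there is $b_*\in[-\infty,p\rmH_a)$ such that $S_{a,b,b+h}(p^*)$ equals $S$ and is not achieved for $b<b_*$, while it is smaller than $S$, achieved and strictly decreasing for $b>b_*$. If $a=0$, then $b_*\ge0$.
\end{itemize}
\end{Theorem}

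In particular, for $\frac32\le p<d$ and $b<0$, the critical Caffarelli--Kohn--Nirenberg constant $S_{0,b,b}(p^*)$ equals $S$ and is not achieved. For $p=2$ this is due to Catrina and Wang \cite{CW}. For $p\neq 2$ see \cite{HK} and the recent account in \cite[Section 1.1]{FLZ}, which records only the inequality $S_{0,b,b}(p^*)\le S$.

\medskip
One might expect Theorem \ref{T:bottom} to hold for every $p>1$. It does not.

\begin{Theorem}\label{T:false}
Let $k=d-1$ and
\begin{equation}\label{eq:small}
\max\Big\{3p-2,\ p+1-\frac pd\Big\}<d+a<2.
\end{equation}
Then $q_0=1/\rmH_a$ belongs to $(p,p^*)$, and there is $q_1\in(q_0,p^*)$ such that for $q\in(q_0,q_1)$
$$
S_{a,b,b}(q)<M_a(q)\qquad\text{for every $b<0$.}
$$
Hence $S_{a,b,b}(q)$ is achieved for every $b\le0$, and $b\mapsto S_{a,b,b}(q)$ is not monotone.
\end{Theorem}

For $d\le4$, condition (\ref{eq:small}) can be met for every $p\in(1,\frac43)$. One example is $d=2$, $p=\frac65$, $a=-\frac15$, with $q$ slightly larger than $2$. The situation in the subcritical bottom case is thus as follows.
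$$
\begin{tabular}{|c|c|c|}
\hline
{\it Exponent}&{\it Extremals for $S_{a,b,b}(q)$, $q<p^*$}&{\it Reference}\\
\hline\hline
$p=2$&exist if and only if $b\ge0$&\cite{CMN}\\ \hline
$p\ge3/2$&exist if and only if $b\ge0$&Theorem \ref{T:bottom}\\ \hline
$1<p<4/3$&may exist for all $b<0$&Theorem \ref{T:false}\\ \hline
\end{tabular}
$$
We do not know whether Theorem \ref{T:bottom} holds for $\frac43\le p<\frac32$, nor whether it holds for all $p>1$ when $d+a\ge2$. The rearrangement inequality behind it fails for $p<\frac32$, see Remark \ref{R:sharp}.

\medskip
Section \ref{S:rearr} contains the rearrangement inequality. Theorems \ref{T:mono}--\ref{T:above} are deduced from it in Section \ref{S:proofs}, and Theorem \ref{T:false} is proved in Section \ref{S:false}. The letter $c$ stands for positive constants that may change from line to line.

\section{A rearrangement inequality with drift}\label{S:rearr}

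Let $m\ge0$ be integrable on $\S^{d-1}$. For $\lambda>0$ and a function $w=w(t,\sigma)$ on $\R\times\S^{d-1}$ put
$$
E_\lambda(w)=\iint\big((\partial_tw-\lambda w)^2+|\nabla_\sigma w|^2\big)^{\frac p2}m(\sigma)\,dt\,d\sigma,\qquad
\|w\|_p^p=\iint|w|^pm(\sigma)\,dt\,d\sigma.
$$
We call $w$ {\it admissible} if $w=\max\{Q,0\}$ for $|t|\le T$ and $w=0$ for $|t|>T$, where $Q$ is a polynomial in $(t,\sigma)$ that is negative on $\{t=\pm T\}$.

\begin{Proposition}\label{P:drift}
Let $p\ge\frac32$ and $0<\lambda'<\lambda$. For every admissible $w$ there is a compactly supported Lipschitz function $w^*\ge0$ such that $w^*(\cdot,\sigma)$ is equimeasurable with $w(\cdot,\sigma)$ for each $\sigma$, and
$$E_{\lambda'}(w^*)\le E_\lambda(w).$$
Moreover, for every $K>0$ there is $c_K>0$, independent of $w$, such that
\begin{equation}\label{eq:gain}
E_{\lambda'}(w^*)\le E_\lambda(w)-c_K\big(\|w\|_p^p-K^{-1}E_\lambda(w)\big).
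\end{equation}
\end{Proposition}

\subsection{A pointwise inequality}

For $G,G'\in\R\times\R^{d-1}$ let
$$F(G)=\tfrac1p|G|^p,\qquad B(G,G')=F(G)-F(G')-\nabla F(G')\cdot(G-G').$$
By strict convexity, $B(G,G')>0$ unless $G=G'$.

\begin{Lemma}\label{L:point}
Let $p\ge\frac32$, $\mu>0$, $v\ge0$, and let $\pi_1,\pi_2\ge0$ satisfy $\pi_1+\pi_2=1$. Given $\eta_1,\eta_2\in\R^{d-1}$, put
$$
v_1=\pi_2v,\quad v_2=\pi_1v,\qquad G_1=(v_1-\mu,\eta_1),\quad G_2=(v_2+\mu,\eta_2),
$$
and let $\alpha_i$ be the first component of $\nabla F(G_i)$. Then
$$
D:=\pi_1B(G_1,G_2)+\pi_2B(G_2,G_1)-2\mu(\pi_1-\pi_2)(\alpha_1+\alpha_2)>0.
$$
If $\mu\in[\lambda',\lambda]\subset(0,\infty)$ and $\min_i|G_i|^p\le K$, then $D\ge c(p,d,\lambda',\lambda,K)>0$.
\end{Lemma}

\proof
Write $G_i=(g_i,\eta_i)$, $r_i=|G_i|$ and $\rho_i=r_i^{p-2}$, so that $\alpha_i=\rho_ig_i$. Note that $g_2\ge\mu$. If $G_1=0$, terms containing $\rho_1$ are read as zero. The quantity $\Omega=r_1r_2-G_1\cdot G_2$ satisfies
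\begin{equation}\label{eq:Omega}
|G_1-G_2|^2=(r_1-r_2)^2+2\Omega,\qquad \Omega\ge2g_1^-g_2,
\end{equation}
where $g_1^-=\max\{-g_1,0\}$. Put $r(t)=(1-t)r_2+tr_1$ and
$$
\beta_1=(p-1)\int_0^1(1-t)\,r(t)^{p-2}dt,\qquad \beta_2=(p-1)\int_0^1t\,r(t)^{p-2}dt.
$$
Taylor's formula for $r\mapsto r^p/p$ gives
\begin{equation}\label{eq:B}
\begin{aligned}
B_1&:=B(G_1,G_2)=\beta_1(r_1-r_2)^2+\rho_2\Omega,\\
B_2&:=B(G_2,G_1)=\beta_2(r_1-r_2)^2+\rho_1\Omega.
\end{aligned}
\end{equation}
Since $r(t)\ge(1-t)r_2$ and $r(t)\ge tr_1$, we have $\beta_1\ge\rho_2/2$ and $\beta_2\ge\rho_1/2$ for $p\ge2$. For $p\le2$ and $G_1\ne0$ the opposite inequalities hold. Therefore
\begin{align}
B_1&\ge\tfrac12\rho_2|G_1-G_2|^2,& B_2&\ge\tfrac12\rho_1|G_1-G_2|^2&&\text{if $p\ge2$,}\label{eq:large}\\
B_1&\ge\beta_1|G_1-G_2|^2,& B_2&\ge\beta_2|G_1-G_2|^2&&\text{if $p\le2$.}\label{eq:low}
\end{align}

If $v=0$, then $g_2=-g_1=\mu$. By (\ref{eq:Omega}) and (\ref{eq:B}), $B_1\ge2\mu\alpha_2$ and $B_2\ge2\mu|\alpha_1|$. Thus $D\ge2\mu(\pi_2\alpha_2+\pi_1|\alpha_1|)>0$.

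From now on let $v>0$. Put $\delta=v_2-v_1$ and $\Delta=g_2-g_1=\delta+2\mu$. Then
$$
vD=v_2B_1+v_1B_2-2\mu\delta(\alpha_1+\alpha_2).
$$

\paragraph{Case 1: $\delta\le0$.}
If $\delta=0$, then $G_1\neq G_2$ and $D>0$. If $\delta<0$, we use $v_1\ge|\delta|$ and $B_2\ge2\mu\alpha_1^-$ to get
$$vD\ge2\mu|\delta|(\alpha_1^-+\alpha_1+\alpha_2)>0.$$

\paragraph{Case 2: $\delta>0$, and either $p\ge2$ or $r_1\ge r_2$.}
We claim that $B_1\ge\frac12\rho_2\Delta^2$ and $B_2\ge\frac12\rho_1\Delta^2$. For $p\ge2$ this follows from (\ref{eq:large}). If $r_1\ge r_2$, note that $|g_1|<g_2$, because $g_2-g_1$ and $g_2+g_1=v$ are positive. Hence
$$0\le r_1-r_2\le\frac{|\eta_1|^2-|\eta_2|^2}{r_1+r_2}\le|\eta_1-\eta_2|.$$
So $2\Omega\ge\Delta^2$ by (\ref{eq:Omega}), and the claim follows from (\ref{eq:B}). Collecting the coefficients of $\rho_1$ and $\rho_2$, we find
$$
vD\ge\rho_2\big(\tfrac12\delta^2v_2+2\mu^2v_1\big)+\rho_1\big(\tfrac12\delta^2v_1+2\mu^2v_2\big)>0.
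$$

\paragraph{Case 3: $\delta>0$, $\frac32\le p<2$ and $r_1<r_2$.}
Now $r(t)^{p-2}$ is increasing and $r(t)^{p-1}$ is concave. Since $2(p-1)\ge1$, we obtain
\begin{equation}\label{eq:beta}
\beta_2>\beta_1>\tfrac14\rho_2,\qquad
4(r_2\beta_1+r_1\beta_2)=4(p-1)\int_0^1r(t)^{p-1}dt\ge r_1^{p-1}+r_2^{p-1}.
\end{equation}
Put $\beta=v_2\beta_1+v_1\beta_2>0$. In view of (\ref{eq:low}) and $8\mu\delta\le\Delta^2$, it is enough to prove
\begin{equation}\label{eq:goal}
4\beta|G_1-G_2|^2>\Delta^2(\alpha_1+\alpha_2).
\end{equation}
If $g_1\le0$, then $\alpha_1+\alpha_2\le\rho_2v<4\beta$, and (\ref{eq:goal}) follows.

Let $g_1>0$ and $n_i=g_i/r_i\in(0,1]$. We have
$$\beta=g_2\beta_1+g_1\beta_2+\mu(\beta_2-\beta_1)>n_2r_2\beta_1+n_1r_1\beta_2.$$
If $n_1\le n_2$, then (\ref{eq:beta}) gives
$$4\beta>n_1(r_1^{p-1}+r_2^{p-1})+(n_2-n_1)r_2^{p-1}=\alpha_1+\alpha_2.$$
If $n_1>n_2$, it gives $4\beta>n_2(\alpha_1+\alpha_2)$, while $\Delta\le n_2(r_2-r_1)\le n_2|G_1-G_2|$. In both cases (\ref{eq:goal}) holds.

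\medskip
To prove the last assertion, suppose that $\min_ir_i^p\le K$ and $r=\max_ir_i\to\infty$. Then $B_1,B_2\ge cr^p$ while $|\alpha_i|\le r^{p-1}$, so $D\to\infty$ uniformly. For bounded $r$ the parameters range over a compact set, on which $D$ is continuous and positive.
\QED

\subsection{Proof of Proposition \ref{P:drift}}

\paragraph{Step 1: the symmetrization.}
We recall the construction in \cite{B1}. Let $A\subset\R$ be a finite union of compact intervals, possibly reduced to points. As $\theta$ decreases from $1$, each component keeps its length and its midpoint moves proportionally to $\theta$. Components that touch are merged, and then move as a single interval. This defines sets $A^\theta$, $0<\theta\le1$, with $|A^\theta|=|A|$. For $r\ge0$,
\begin{equation}\label{eq:incl}
A+[-r,r]\subset A'\quad\Longrightarrow\quad A^\theta+[-r,r]\subset(A')^\theta.
\end{equation}
Indeed, for two intervals the inclusion means that the distance between the midpoints plus $r$ is at most half the difference of the lengths. This persists between collisions, and merging does not change the sets.

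Put $A_{s,\sigma}=\{t\,|\,w(t,\sigma)\ge s\}$ for $s>0$, and
$$w^\theta(t,\sigma)=\sup\{s>0\,|\,t\in A_{s,\sigma}^\theta\},\qquad\sup\emptyset=0.$$
By (\ref{eq:incl}), $w^\theta$ vanishes for $|t|>T$ and is equimeasurable with $w$ on each line. If $w$ is $L$-Lipschitz for the distance $|t-t'|+{\rm dist}(\sigma,\sigma')$, then
$$A_{s,\sigma}+[-r,r]\subset A_{s',\sigma'}\qquad\text{for }0<s'\le s-L(r+{\rm dist}(\sigma,\sigma')).$$
So $w^\theta$ is $L$-Lipschitz as well, again by (\ref{eq:incl}). We take $w^*=w^{\theta_0}$ with $\theta_0=\lambda'/\lambda$.

\paragraph{Step 2: the energy of a level.}
Let $s>0$ be a regular value of $w(\cdot,\sigma)$. Near $(s,\sigma)$ the endpoints of $A_{s,\sigma}$ are real analytic functions. A {\it block} $I$ is a family of consecutive components of $A_{s,\sigma}$. Its total length $L_I$ and its barycenter $c_I$ are analytic as well. Since merging preserves length and first moment, each component of $A^\theta_{s,\sigma}$ is an interval $[t_1,t_2]$ with
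$$t_1=\theta c_I-\tfrac12L_I,\qquad t_2=\theta c_I+\tfrac12L_I$$
for some block $I$. Differentiating these expressions with $I$ and $\theta$ fixed, and writing $\mu=\theta\lambda$, we define
$$
\begin{aligned}
\tau_1&=s\,\partial_st_1,&\xi_1&=-\nabla_\sigma t_1,&Z_1&=(\tau_1,\,1-\mu\tau_1,\,\xi_1),\\
\tau_2&=-s\,\partial_st_2,&\xi_2&=\nabla_\sigma t_2,&Z_2&=(\tau_2,\,1+\mu\tau_2,\,\xi_2).
\end{aligned}
$$
At $\theta=1$ we have $\tau_i=s/|\partial_tw|>0$, and we shall see that positivity is preserved. For $\tau>0$ let
$$f(\tau,\chi,\xi)=\tau F(\chi/\tau,\xi/\tau).$$
This function is convex and positively $1$-homogeneous, hence subadditive. It is also even in $\chi$. Summing over the components of $A^\theta_{s,\sigma}$, we put
$$e(\theta)=\sum\big(f(Z_1)+f(Z_2)\big),\qquad \ell=\sum(\tau_1+\tau_2)=-s\,\partial_s|A_{s,\sigma}|.$$
Thus $\ell$ does not depend on $\theta$.

\paragraph{Step 3: between collisions.}
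We have $\theta\partial_\theta(\tau_1,\xi_1)=-\theta\partial_\theta(\tau_2,\xi_2)=\frac12(\tau_1-\tau_2,\xi_1-\xi_2)$. As $\theta$ decreases, $\tau_1$ and $\tau_2$ approach their mean, so they stay positive. Taking into account that $\theta\partial_\theta\mu=\mu$, we get
$$
\theta\partial_\theta Z_i=\tfrac12(Z_i-Z_j)+\mu(\tau_2-\tau_1)(0,1,0),\qquad\{i,j\}=\{1,2\}.
$$
Write $Z_i=\tau_i(1,G_i)$. Then $\nabla f(Z_i)\cdot Z_j=f(Z_j)-\tau_jB(G_j,G_i)$ and $\nabla f(Z_i)\cdot Z_i=f(Z_i)$. It follows that
$$
\theta\partial_\theta\big(f(Z_1)+f(Z_2)\big)=\tfrac12(\tau_1+\tau_2)D,
$$
where $D$ is as in Lemma \ref{L:point}, with $v_i=1/\tau_i$ and $\pi_i=\tau_i/(\tau_1+\tau_2)$.

Let $\theta\in[\theta_0,1]$. Either $D\ge c$, or both $|G_i|^p$ exceed $K$. In the second case $p(f(Z_1)+f(Z_2))\ge K(\tau_1+\tau_2)$. Summing over the components, we conclude that between collisions
\begin{equation}\label{eq:ode}
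e'(\theta)\ge0,\qquad \theta e'(\theta)\ge\frac c2\Big(\ell-\frac pK\,e(\theta)\Big),
\end{equation}
where $c=c(p,d,\lambda',\lambda,K)$.

\paragraph{Step 4: collisions.}
Simultaneous collisions can be treated one at a time. Suppose that the intervals $[t_1,t_2]$ and $[t_3,t_4]$, corresponding to blocks $I$ and $J$, touch. Let $Z_1,\dots,Z_4$ be the vectors attached to their endpoints, and let $\kappa=L_J/(L_I+L_J)$. As functions of $(s,\sigma)$, the endpoints associated with $I\cup J$ are
$$t_1+\kappa(t_3-t_2)\qquad\text{and}\qquad t_4-(1-\kappa)(t_3-t_2).$$
At the point considered $t_3=t_2$, so the derivatives of $\kappa$ do not contribute. The new vectors are therefore $Z_1+\kappa Z^-$ and $Z_4+(1-\kappa)Z^+$, where
$$Z^\pm=\big(\tau_2+\tau_3,\ \pm\mu(\tau_2+\tau_3),\ \xi_2+\xi_3\big).$$
Their first components are positive. Moreover $Z^+=Z_2+(\tau_3,-(1-\mu\tau_3),\xi_3)$. Since $f$ is subadditive and even in $\chi$, we get $f(Z^-)=f(Z^+)\le f(Z_2)+f(Z_3)$. Using subadditivity once more,
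$$f(Z_1+\kappa Z^-)+f(Z_4+(1-\kappa)Z^+)\le\sum_{i=1}^4f(Z_i).$$
So merging does not increase $e$. Together with (\ref{eq:ode}) this shows that $e$ is nondecreasing on $[\theta_0,1]$, and that
\begin{equation}\label{eq:level}
e(1)-e(\theta_0)\ge\frac c2\,|\log\theta_0|\Big(\ell-\frac pK\,e(1)\Big).
\end{equation}

\paragraph{Step 5: integration.}
Fix $\theta$. Two adjacent blocks $I,J$ can touch only at the time $(L_I+L_J)/(2(c_J-c_I))$. Hence the partition into blocks at time $\theta$ is determined by the signs of finitely many locally analytic functions of $(s,\sigma)$. It is therefore locally constant outside a null set of pairs $(s,\sigma)$, in which we include the pairs where $s$ is a critical value.

For a.e. $\sigma$ the exceptional levels form a null set. Its preimage under $w(\cdot,\sigma)$ is null, because $w(\cdot,\sigma)$ is a nonconstant polynomial where it is positive. By equimeasurability the same holds for $w^\theta(\cdot,\sigma)$.

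At any other level $s$, the set $\{w^\theta(\cdot,\sigma)=s\}$ consists of the endpoints $t_i$ of the components of $A^\theta_{s,\sigma}$. Near each of them $w^\theta(\cdot,\sigma)$ is the inverse function of $s\mapsto t_i(s,\sigma)$, so that
$$
\big((\partial_tw^\theta-\mu w^\theta)^2+|\nabla_\sigma w^\theta|^2\big)^{\frac12}=s|G_i|,\qquad |dt|=\tau_i\,\frac{ds}s.
$$
Changing variables, we obtain
$$
E_{\theta\lambda}(w^\theta)=p\int_{\S^{d-1}}\int_0^\infty e(\theta)\,s^{p-1}m\,ds\,d\sigma,\qquad
\|w\|_p^p=\int_{\S^{d-1}}\int_0^\infty\ell\,s^{p-1}m\,ds\,d\sigma.
$$
The proposition follows by integrating $e(\theta_0)\le e(1)$ and (\ref{eq:level}).
\QED

\begin{Remark}\label{R:sharp}\rm
The exponent $\frac32$ in Proposition \ref{P:drift} is optimal, already for functions of $t$ alone. Let $w=e^{t/(1+\lambda)}$ for $t<0$ and $w=e^{-t/(1-\lambda)}$ for $t>0$. Then
$$\int_\R|w'-\lambda w|^p\,dt=\frac2p+(4p-6)\lambda^2+O(\lambda^3).$$
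The function $w$ is equimeasurable with $e^{-|t|}$. By the P\'olya--Szeg\H{o} and triangle inequalities, any rearrangement $w^*$ of $w$ satisfies $\int|(w^*)'-\lambda'w^*|^p\ge\frac2p(1-\lambda')^p$. For $p<\frac32$ the second integral exceeds the first if $0<\lambda'\ll\lambda^2\ll1$. By approximation the same happens for some admissible $w$.
\end{Remark}

\section{Proofs of the existence and nonexistence results}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:mono}}

Put $\lambda=\rmH_{a-b}=\rmH_a-b/p>0$. For $\sigma=(\sigma_x,\sigma_y)\in\S^{d-1}$ let
$$m(\sigma)=|\sigma_y|^a,\qquad\nu(\sigma)=|\sigma_y|^{-d+q\rmH_{a+h}}.$$
Both functions are integrable, and neither depends on $b$.

Functions vanishing near the origin are dense in $\mathcal D^{1,p}(\R^d;|y|^a|z|^{-b}dz)$, since a cut-off at scale $\eps$ has energy $c\eps^{p\lambda}$. The substitution $u(z)=|z|^{-\lambda}w(\log|z|,z/|z|)$ gives
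$$
S_{a,b,b+h}(q)=\Lambda(\lambda):=\inf_w\frac{E_\lambda(w)}{\|w\|_q^p},\qquad\|w\|_q^q=\iint|w|^q\nu\,dt\,d\sigma.
$$
Here $w$ runs over the completion of $\mathcal C_c^\infty(\R\times\S^{d-1})$, which contains all compactly supported Lipschitz functions.

Inequality (\ref{eq:Hardy}) reads $\lambda\|w\|_p\le E_\lambda(w)^{1/p}$. Hence, for any $\lambda,\lambda'>0$,
$$E_{\lambda'}(w)^{1/p}\le\Big(1+\frac{|\lambda-\lambda'|}\lambda\Big)E_\lambda(w)^{1/p}.$$
So the space does not depend on $\lambda$, and $\Lambda$ is continuous. Testing with $\f(\lambda t)$, $\f\in \mathcal C_c^\infty(\R)$, gives $\Lambda(\lambda)\le c\lambda^{p-1+p/q}\to0$ as $\lambda\to0$. These two facts hold for every $p>1$.

Next, for every $w$ in the space there are admissible functions $w_j$ along which $E_\lambda$, $\|\cdot\|_p$ and $\|\cdot\|_q$ converge to their values at $w$. By density, taking absolute values and mollifying, it suffices to consider a smooth $w\ge0$ supported in $\{|t|<T\}$. Choose polynomials $Q_j$ with $\|Q_j-w\|_{\mathcal C^1}<1/j$ on $[-T,T]\times\S^{d-1}$. Put $w_j=\max\{Q_j-2/j,0\}$ on this set, and $w_j=0$ elsewhere. Then $w_j\to w$ and $\nabla w_j\to\nabla w$ boundedly and a.e., because $\nabla w=0$ on $\{w=0\}$. Dominated convergence proves the assertion.

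Now let $0<\lambda'<\lambda$. Take admissible $w_j$ with $\|w_j\|_q=1$ and $E_\lambda(w_j)\to\Lambda(\lambda)$. Since $\|w_j^*\|_q=1$, Proposition \ref{P:drift} gives $\Lambda(\lambda')\le\Lambda(\lambda)$.

If $\Lambda(\lambda)$ is achieved by $w$, with $\|w\|_q=1$, we can also require $\|w_j\|_p\to\|w\|_p>0$. Choose $K$ so large that $K\|w\|_p^p>\Lambda(\lambda)$. Then (\ref{eq:gain}) yields
$$\Lambda(\lambda')\le\Lambda(\lambda)-c_K\big(\|w\|_p^p-K^{-1}\Lambda(\lambda)\big)<\Lambda(\lambda).$$
Since $\lambda$ decreases as $b$ increases, the proof is complete.
\QED

\subsection{Proof of Theorems \ref{T:bottom} and \ref{T:above}}

Write $s(b)=S_{a,b,b+h}(q)$, and let
$$
\bar s=\begin{cases}M_a(q)&\text{if $h=0$,}\\ S&\text{if $h>0$ and $q=p^*$,}\\ \infty&\text{if $h>0$ and $q<p^*$.}\end{cases}
$$
By the results recalled in the introduction, $s(b)\le\bar s$, and $s(b)$ is achieved whenever $s(b)<\bar s$. Put
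$$b_*=\inf\{b<p\rmH_a\,|\,s(b)<\bar s\}.$$
Theorem \ref{T:mono} shows that $b_*<p\rmH_a$ and that $s<\bar s$ on $(b_*,p\rmH_a)$. On this interval $s$ is achieved, hence strictly decreasing. By continuity $s=\bar s$ on $(-\infty,b_*]$. If $s(b)$ were achieved for some $b<b_*$, the same theorem would give $s(b_*)<s(b)$, a contradiction. When $\bar s=\infty$ we have $b_*=-\infty$.

If $h=0$, then $s(0)=\bar s$, so $b_*\ge0$. If in addition $M_a(q)$ is achieved, then $s(b)<s(0)$ for $b>0$, so $b_*=0$.

Finally, let $a=0$, $h>0$ and $q=p^*$. Since $|y|\le|z|$, we have $s(0)\ge S_{0,0,0}(p^*)=S$, and again $b_*\ge0$.
\QED

\section{Proof of Theorem \ref{T:false}}\label{S:false}

We concentrate an extremal for $M_a(q)$ at a point of $\{y=0\}$ other than the origin, and expand the quotient to second order. Expansions of this kind go back to Aubin \cite{Au2}. A dimensional restriction analogous to $d+a>3p-2$ arises for Sobolev inequalities on manifolds, see \cite{DH}.

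Put $N=d+a$. Condition (\ref{eq:small}) gives $p<\frac43$, $k+a=N-1>0$ and $1-\frac pd<N-p<1$. Hence $p<q_0<p^*$. For $q\in(q_0,p^*)$ we have $q\rmH_a>1=d-k$, so $M_a(q)$ is achieved by some $\omega\ge0$. Let
$$P=|y|^a|\nabla\omega|^p,\qquad V=|y|^{-d+q\rmH_a}\omega^q.$$
We normalize $\omega$ so that $\int P=\int V=M_a(q)^{\frac q{q-p}}$. Then
\begin{equation}\label{eq:EL}
-{\rm div}(|y|^a|\nabla\omega|^{p-2}\nabla\omega)=|y|^{-d+q\rmH_a}\omega^{q-1}.
\end{equation}
Fix a cut-off function $\f\in\mathcal C_c^\infty(B_2)$ with $0\le\f\le1$ and $\f=1$ on $B_1$. Put $\omega_R=\f(\cdot/R)\,\omega$, and let $P_R,V_R$ be the corresponding densities.

\begin{Lemma}\label{L:decay}
We have $\int|z|^2(P+V)<\infty$, and $\int_{|z|>R}(P+P_R+V)=o(R^{-2})$ as $R\to\infty$.
\end{Lemma}

\proof
Let $\Phi(R)=\int_{|z|>R}P$ and $\alpha=\frac{N-p}{p-1}$. By (\ref{eq:small}), $\alpha>2$.

Given $u\in\mathcal C_c^\infty(\R^d)$, replace it in $B_R$ by $u(R^2z/|z|^2)$. The energy of the new function in $B_R$ equals $\int_{|z|>R}(R/|z|)^{2(N-p)}|y|^a|\nabla u|^p$. Applying the Hardy and Maz'ya inequalities to this function, and then using density, we get
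\begin{equation}\label{eq:ext}
\int_{|z|>R}|y|^a|z|^{-p}\omega^p\le c\,\Phi(R),\qquad\int_{|z|>R}V\le c\,\Phi(R)^{\frac qp}.
\end{equation}
H\"older's inequality along rays gives
$$|u(R\sigma)|^p\le\Big(\frac{R^{-\alpha}}\alpha\Big)^{p-1}\int_R^\infty|\partial_ru(r\sigma)|^pr^{N-1}dr.$$
Therefore $\int_{\partial B_R}|y|^a\omega^p\le(R/\alpha)^{p-1}\Phi(R)$ for a.e. $R$.

We test (\ref{eq:EL}) with $\omega$ times radial cut-off functions approximating the indicator of $\{|z|>R\}$. For a.e. $R$ this gives
$$
\Phi(R)\le\int_{|z|>R}V+\int_{\partial B_R}|y|^a\omega|\nabla\omega|^{p-1}
\le c\,\Phi(R)^{\frac qp}+\Phi(R)^{\frac1p}\Big(\frac{-R\Phi'(R)}\alpha\Big)^{1-\frac1p}.
$$
As $\Phi(R)\to0$, it follows that $-R\Phi'(R)\ge(\alpha-o(1))\Phi(R)$. Thus $\Phi(R)=O(R^{-\alpha'})$ for some $\alpha'>2$. The lemma follows from this estimate and (\ref{eq:ext}).
\QED

\begin{Lemma}\label{L:moment}
There is $q_1\in(q_0,p^*)$ such that, for $q\in(q_0,q_1)$,
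$$
\Gamma:=(N-2)\int|y|^2P+\frac pq(2-q\rmH_a)\int|y|^2V<0.
$$
\end{Lemma}

\proof
Apply the inequality defining $M_{a+2}(q)$ to $\omega_R$, and let $R\to\infty$ using Lemma \ref{L:decay}. Together with H\"older's inequality this gives
$$
\int|y|^2V\le\Big(\int V\Big)^{1-\frac pq}\Big(\int|y|^{\frac{2q}p}V\Big)^{\frac pq}\le\frac{M_a(q)}{M_{a+2}(q)}\int|y|^2P.
$$
Since $\frac pq(2-q\rmH_a)<1$, we obtain
$$\Gamma\le\Big(N-2+\frac{M_a(q)}{M_{a+2}(q)}\Big)\int|y|^2P.$$

As $q\searrow q_0$, the exponent $-d+q\rmH_a$ tends to $-k$. Testing with $\f$ shows that $M_a(q)\to0$. On the other hand, $M_{a+2}(q_0)$ and $M_{a+2}(p^*)$ are positive, because $q_0\rmH_{a+2}>1$. Interpolating the norms of $|y|^{\rmH_{a+2}}u$ in $L^q(|y|^{-d}dz)$, we see that $M_{a+2}(q)$ is bounded away from $0$ on $[q_0,p^*]$. Since $N<2$, the lemma follows.
\QED

\paragraph{Conclusion of the proof.}
Fix $q\in(q_0,q_1)$ and $b<0$, and put $\kappa=\rmH_{a-b}/\rmH_a>1$. Recall that $x\in\R$. Define $\Psi(x,y)=(X,Y)$ by
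$$X+i|Y|=(x+i|y|)^\kappa,\qquad Y/|Y|=y/|y|.$$
This is a diffeomorphism of the cone $\{\arg(x+i|y|)<\frac\pi{2\kappa}\}$ onto the half-space $\{X>0\}$. Let
$$
\phi=\arg(X+i|Y|),\qquad J=\kappa|z|^{\kappa-1},\qquad g(\phi)=\frac{\kappa\sin(\phi/\kappa)}{\sin\phi}\ge1.
$$
Then $J|y|=g|Y|$. The map $\Psi$ stretches the $(x,|y|)$-plane by the factor $J$, and the remaining $d-2$ directions by $|Y|/|y|=J/g\le J$. In particular its Jacobian is $J^dg^{2-d}$.

Let $U\in\mathcal D^{1,p}(\R^d;|Y|^adXdY)$ have compact support in $\{X>0\}$, and let $u=U\circ\Psi$. Since $J^{-p\rmH_a}|z|^{-b}=\kappa^{-p\rmH_a}$, we find
$$
\begin{aligned}
\int|y|^a|z|^{-b}|\nabla u|^p\,dz&\le\kappa^{-p\rmH_a}\int g^{N-2}|Y|^a|\nabla U|^p\,dXdY,\\
\int|y|^{-d+q\rmH_a}|z|^{-b\frac qp}|u|^q\,dz&=\kappa^{-q\rmH_a}\int g^{q\rmH_a-2}|Y|^{-d+q\rmH_a}|U|^q\,dXdY.
\end{aligned}
$$
Take $\eps=1/(4R)$ and $U(X,Y)=\omega_R((X-1)/\eps,Y/\eps)$. After rescaling we obtain
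$$
S_{a,b,b}(q)\le\frac{\int g_\eps^{N-2}P_R}{\big(\int g_\eps^{q\rmH_a-2}V_R\big)^{p/q}},\qquad g_\eps(z)=g\big(\arg(1+\eps x+i\eps|y|)\big).
$$
On $B_{2R}$ we have $1\le g_\eps\le1+c\eps^2|z|^2$. Moreover, pointwise,
$$\eps^{-2}(g_\eps-1)\to\tfrac16(1-\kappa^{-2})|y|^2.$$
By Lemma \ref{L:decay} the region $\{|z|>R\}$ contributes $o(\eps^2)$ to both integrals, and dominated convergence applies on $B_R$. Therefore
$$
S_{a,b,b}(q)\le M_a(q)\Big(1+\frac{1-\kappa^{-2}}{6\int P}\,\Gamma\,\eps^2+o(\eps^2)\Big).
$$
By Lemma \ref{L:moment}, the right hand side is smaller than $M_a(q)$ for small $\eps$. Hence $S_{a,b,b}(q)<M_a(q)$, and $S_{a,b,b}(q)$ is achieved by \cite[Theorem 1.3]{CMN}.

Finally, $S_{a,0,0}(q)=M_a(q)$, while $S_{a,b,b}(q)\to0$ as $b\nearrow p\rmH_a$ by Section \ref{S:proofs}. So $b\mapsto S_{a,b,b}(q)$ is not monotone.
\QED

\end{document}
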